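\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{Birational maps contracting divisors to points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E07; Secondary 14E05, 14E08, 14D06}
\keywords{Cremona group, fundamental curves of the first kind,
birational contractions, strongly rational varieties, stable rationality}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study birational maps whose exceptional divisors are all contracted
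to points. In particular, we determine the group generated by Kantor's
transformations, namely those Cremona transformations that have this
property together with their inverses. It is the whole Cremona group in
every dimension, and three factors always suffice. We also show that
every rational variety maps birationally to any compactification of
affine space of the same dimension so that all exceptional divisors go
to a single point. As an application, we obtain strongly rational
manifolds of every dimension at least four that have small deformations
which are not stably rational. This disproves a stability statement of
Ionescu and Naie.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

This paper gives a way to control the images of the exceptional
divisors of a birational map between rational varieties. We apply it
to the generation of Cremona groups and to the behavior of rationality
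in smooth families. The method is elementary. The second application
also depends on a theorem of \cite{hpt}. All varieties are complex.

For the plane, generators of the Cremona group have been known since
Noether and Castelnuovo.

\begin{thm}[Noether--Castelnuovo]\label{thm-nc}
The group $\Bir(\mathbb P^2)$ is generated by the linear
transformations and the standard quadratic involution.
\end{thm}

The natural analogues of Theorem \ref{thm-nc} fail for $n\geq 3$. By
Hudson \cite{hudson} and Pan \cite{pan}, $\Bir(\mathbb P^n)$ is not
generated by transformations of bounded degree. By Blanc, Lamy, and
Zimmermann \cite[Theorem C]{blz}, it is not generated by linear and
de Jonqui\`eres transformations. By Lin and Shinder \cite{ls}, it is
not generated by regularizable transformations when $n\geq 4$.

One feature of dimension $n\geq 3$ is that a divisor may be contracted
onto a subvariety of positive dimension. In $\mathbb P^3$, such an
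image is classically called a {\em fundamental curve of the first
kind}. We are interested in the maps for which this does not happen.

\begin{defn}[Kantor transformations]\label{def-kantor}
Let $f\colon Y\dashrightarrow X$ be a birational map from a normal
variety to a normal projective variety. A prime divisor on $Y$ is
{\em $f$-exceptional} if its image has codimension at least two in
$X$. We say that $f$ is {\em point-contracting} if the image of every
$f$-exceptional prime divisor is a point. We call
$f\in \Bir(\mathbb P^n)$ a {\em Kantor transformation} if both $f$ and
$f^{-1}$ are point-contracting.
\end{defn}

The name refers to Kantor's memoir \cite{kantor} on transformations of
$\mathbb P^3$ without fundamental curves of the first kind. The basic
example is the standard involution
$[Z_0:\cdots:Z_n]\mapsto [Z_0^{-1}:\cdots:Z_n^{-1}]$. It shows that the
indeterminacy locus of a Kantor transformation need not be finite. The
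classical literature treats these maps together with the group $G_n$
generated by the standard involution and the linear transformations.
We refer to Blanc and Hed\'en \cite{bh} for $G_n$, for the history, and
for the more restrictive notion of a punctual transformation. We
determine the group that the Kantor transformations generate.

\begin{thm}[Generation by Kantor transformations]\label{thm-cremona}
Let $n\geq 2$. Every element of $\Bir(\mathbb P^n)$ is a product of
three Kantor transformations.
\end{thm}

Thus this class is much larger than $G_n$ would suggest.

\begin{cor}\label{cor-cremona}
Let $n\geq 3$. The Kantor transformations of $\mathbb P^n$ do not form
a group. Some of them lie outside the subgroup generated by linear and
de Jonqui\`eres transformations, and hence outside $G_n$.
\end{cor}

In one direction, we can control the exceptional divisors for an
arbitrary rational variety.

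\begin{thm}[Contraction to one point]\label{thm-point}
Let $X$ and $Y$ be normal projective rational varieties of dimension
$n\geq 2$, and let $j\colon \mathbb A^n\dashrightarrow X$ be a
birational map. Then there are a point $p\in X$ and a birational map
$h\colon Y\dashrightarrow \mathbb A^n$ such that every prime divisor
$D$ on $Y$ satisfies one of the following.
\begin{itemize}
\item[(i)] The map $h$ sends $D$ birationally onto a prime divisor of
$\mathbb A^n$.
\item[(ii)] The map $j\circ h$ contracts $D$ to $p$.
\end{itemize}
In particular, if $X$ contains an open subset isomorphic to
$\mathbb A^n$, then there is a birational map $Y\dashrightarrow X$ that
contracts all of its exceptional divisors to the same point.
\end{thm}

We apply Theorem \ref{thm-point} to deformations. The following notion
is due to B\u adescu, Beltrametti, and Ionescu \cite{bbi}.

\begin{defn}[Strong rationality]\label{def-strong}
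An open subset of a variety is {\em big} if its complement has
codimension at least two. A smooth projective variety of dimension $n$
is {\em strongly rational} if it has an open subset isomorphic to a big
open subset of $\mathbb P^n$.
\end{defn}

Hassett, Pirutka, and Tschinkel proved that rationality is not a
deformation invariant of smooth projective fourfolds. We need the
following part of their work.

\begin{thm}[{\cite{hpt}}]\label{thm-hpt}
A very general hypersurface of bidegree $(2,2)$ in
$\mathbb P^2\times \mathbb P^3$ is not stably rational.
\end{thm}

Strong rationality has been regarded as a condition that excludes this
phenomenon. It is stated in \cite[Theorem 4.5]{in}, and again in
\cite[Theorem 2.7]{ionescu}, that small deformations of a strongly
rational manifold are strongly rational. We show that they need not
even be stably rational. Moreover, replacing $\mathbb P^n$ in
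Definition \ref{def-strong} by another rational variety does not help.

\begin{thm}[Irrational deformations]\label{thm-deform}
Let $Y$ be a normal projective rational variety of dimension $n\geq 4$.
Then there are a smooth projective morphism $\mathcal X'\to S$ with
connected fibers onto a smooth connected curve and a point $0\in S$
with the following properties.
\begin{itemize}
\item[(i)] The fiber $X'_0$ has an open subset isomorphic to a big open
subset of $Y$.
\item[(ii)] The fiber $X'_s$ is not stably rational for all but
countably many $s\in S$.
\end{itemize}
In particular, in every dimension $n\geq 4$, some strongly rational
manifold has arbitrarily small deformations that are not stably
rational.
\end{thm}

Theorems \ref{thm-cremona}, \ref{thm-point}, and \ref{thm-deform} rest
on one statement about coordinates of a rational function field,
Proposition \ref{prop-key}. Here is the idea. Suppose that finitely many
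divisorial valuations of $\mathbb C(z_1,\ldots,z_n)$ are not divisors
on $\mathbb A^n$. We add to $z_n$ a rational function of the other
variables, so that the sum $w$ has a pole along each of them. We then
add to $z_1,\ldots,z_{n-1}$ rapidly increasing powers of $w$. After
this, a single monomial dominates a given finite set of polynomials
along every pole of $w$. So all the poles of $w$ are sent to one point.
For Theorem \ref{thm-deform}, we use in addition that a blow-up
supported at a point extends to every deformation of a smooth variety.

Both changes of coordinates are classical. The first is a
de Jonqui\`eres transformation that contracts cones, as in the argument
of Hudson and Pan. The second is the substitution in Nagata's proof of
the Noether normalization lemma (see \cite[Section 14]{nagata}). The
stable irrationality in Theorem \ref{thm-deform} comes entirely from
Theorem \ref{thm-hpt}.

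We do not know whether the hypothesis on $X$ in the last assertion of
Theorem \ref{thm-point} can be replaced by smoothness, even if several
points are allowed.

\begin{ques}\label{ques}
Let $X$ be a smooth projective rational variety of dimension $n$. Is
there a point-contracting birational map
$\mathbb P^n\dashrightarrow X$?
\end{ques}

Nor do we settle the analogue of Theorem \ref{thm-deform} in dimension
three. Stable rationality is not constant in smooth projective families
of threefolds by \cite{hkt}, but we do not decide whether rationality
is.

The sections are arranged as follows. Section \ref{sec2} fixes the
language of models and valuations. Section \ref{sec3} constructs the
coordinates described above. Theorem \ref{thm-cremona} and Corollary
\ref{cor-cremona} are proved in Section \ref{sec4}, and Theorem
\ref{thm-point} in Section \ref{sec5}. Section \ref{sec6} deals with
blow-ups supported at points and their deformations. Section \ref{sec7}
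contains the proof of Theorem \ref{thm-deform}. In Section \ref{sec8},
we give equivalent forms of Question \ref{ques} and a partial answer.

\section{Preliminaries}\label{sec2}

A {\em variety} is an integral separated scheme of finite type over
$\mathbb C$, and a {\em point} is a closed point. Valuations are
trivial on $\mathbb C$.

\subsection{Models and prime divisors}

Let $K$ be the function field of a variety of dimension $n\geq 2$. A
{\em model} is a normal variety together with an identification of its
function field with $K$. Any two models $Y$ and $X$ are related by a
canonical birational map $Y\dashrightarrow X$.

We identify a prime divisor on a model with its valuation
$v\colon K^\times\to \mathbb Z$. It then makes sense to ask whether a
prime divisor of $Y$ is also a prime divisor of $X$. This is so for all
but finitely many prime divisors of $Y$, since $X$ and $Y$ have
isomorphic dense open subsets.

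Suppose that $X$ is projective. The image in $X$ of a prime divisor $v$
of $Y$ is the center of $v$ on $X$. Since $X$ is normal, this center has
codimension one exactly when $v$ is a prime divisor of $X$. Hence
$Y\dashrightarrow X$ is point-contracting if and only if every prime
divisor of $Y$ is a prime divisor of $X$ or is centered at a point of
$X$.

\begin{lem}\label{lem-big}
Let $X$ and $Y$ be models. If every prime divisor of $Y$ is a prime
divisor of $X$, then some big open subset of $Y$ is isomorphic to an
open subset of $X$.
\end{lem}

\begin{proof}
Let $V\subset Y$ be the open set where $Y\dashrightarrow X$ is a local
isomorphism. It contains the generic point of every prime divisor,
because the two local rings there are the same valuation ring. So $V$
is big. The birational local isomorphism $V\to X$ is an open immersion
since $V$ is separated.
\end{proof}

\subsection{Centers}

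We compute centers by means of the next lemma.

\begin{lem}\label{lem-center}
Let $v$ be a valuation of $K$, and let $X\subset \mathbb P^N$ be a
projective model with generic point $[F_0:\cdots:F_N]$, where
$F_l\in K$.
\begin{itemize}
\item[(i)] Suppose that $\phi\in K^\times$ and that
$c_0,\ldots,c_N\in \mathbb C$ are not all zero. If $v(F_l/\phi-c_l)>0$
for every $l$, then the center of $v$ on $X$ is the point
$[c_0:\cdots:c_N]$.
\item[(ii)] If $v(F_k)<v(F_l)$ for every $l\neq k$, then the center of
$v$ on $X$ is the $k$-th coordinate point.
\item[(iii)] Suppose that $v$ is centered at a point $o$ of a model $P$
and that $P\dashrightarrow X$ is regular at $o$. Then the center of $v$
on $X$ is the image of $o$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the elements $F_l/\phi$ lie in the valuation ring
$\mathcal O_v$ and one of them is a unit. They define the morphism
$\Spec \mathcal O_v\to X$, which sends the closed point to
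$[c_0:\cdots:c_N]$. We get (ii) by taking $\phi=F_k$. In (iii), the ring
$\mathcal O_v$ dominates $\mathcal O_{P,o}$, which dominates the local
ring of $X$ at the image of $o$.
\end{proof}

\section{On coordinates of rational function fields}\label{sec3}

In this section $K=\mathbb C(z_1,\ldots,z_n)$ with $n\geq 2$. We write
\[
R=\mathbb C[z_1,\ldots,z_{n-1}]
\quad\text{and}\quad
L=\mathbb C(z_1,\ldots,z_{n-1}).
\]
We first record the effect of translating the last coordinate.

\begin{lem}\label{lem-shift}
Let $z\in K$ satisfy $K=L(z)$, and let $g\in L^\times$.
\begin{itemize}
\item[(i)] A valuation $v$ of $K$ with value group $\mathbb Z$ that is
trivial on $L$ and satisfies $v(z)\geq 0$ is a prime divisor of
$\Spec R[z]$.
\item[(ii)] A prime divisor $v$ of $\Spec R[z]$ with $v(g)\geq 0$ is a
prime divisor of $\Spec R[z+g]$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), $\mathcal O_v$ is the localization of $L[z]$ at a maximal ideal.
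It is therefore the localization of $R[z]$ at a prime of height one.

In (ii), let $v$ be defined by an irreducible polynomial $a\in R[z]$.
If $a\notin R$, then $v$ is trivial on $L$ and $v(z+g)\geq 0$, so (i)
applies to $z+g$. If $a\in R$, then $g\in R_{(a)}$. Hence
$R_{(a)}[z]=R_{(a)}[z+g]$, and $\mathcal O_v$ is the localization of
this ring at $(a)$.
\end{proof}

The following proposition is the main tool of the paper.

\begin{prop}\label{prop-key}
Let $P\simeq \mathbb P^n$ be a model of $K$, let $o\in P$ be a point,
and let $Y_1,\ldots,Y_r$ be projective models of $K$. For every
sufficiently large integer $e$, there are generators $x_1,\ldots,x_n$
of the field $K$ over $\mathbb C$ with the properties below. Here
$A=\Spec \mathbb C[x_1,\ldots,x_n]$, and $Q\simeq \mathbb P^n$ is the
model with generic point $[1:x_1:\cdots:x_n]$.
\begin{itemize}
\item[(i)] If $v$ is a prime divisor of some $Y_k$ and is not a prime
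divisor of $A$, then
\begin{equation}\label{eq-weights}
v(x_n)<0
\quad\text{and}\quad
v(x_i)=e^i\,v(x_n)\quad (1\leq i\leq n-1).
\end{equation}
All such $v$ are centered at the same point of $Q$.
\item[(ii)] Every prime divisor of $Q$ that is not a prime divisor of
$P$ has center $o$ on $P$.
\end{itemize}
\end{prop}

\begin{proof}
We choose $z_1,\ldots,z_n$ so that $P$ has generic point
$[1:z_1:\cdots:z_n]$ and $o=[0:\cdots:0:1]$. By Lemma \ref{lem-center}
(ii), a valuation $v$ has center $o$ on $P$ as soon as
\begin{equation}\label{eq-o}
v(z_n)<\min\{0,v(z_1),\ldots,v(z_{n-1})\}.
\end{equation}
Steps \ref{step-w} and \ref{step-x} give the coordinates and prove (i).
Steps \ref{step-affine} and \ref{step-infinity} prove (ii).

\setcounter{step}{0}
\begin{step}\label{step-w}
Let $\mathcal S$ be the finite set of prime divisors of
$Y_1,\ldots,Y_r$ that are not prime divisors of $\Spec R[z_n]$. Let
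$\mathcal S'\subset \mathcal S$ consist of those that are nontrivial on
$L$. For $F/G\in L^\times$ with $F,G\in R$, we set
\[
\delta(F/G)=\deg_{z_{n-1}}F-\deg_{z_{n-1}}G.
\]
Then $-\delta$ is a nontrivial valuation of $L$.

The valuation ring of a nontrivial valuation of $L$ is a proper
$\mathbb C$-linear subspace of $L$, and $L$ is not a finite union of
such subspaces. So some element of $L$ has negative value for $-\delta$
and for every $v\in \mathcal S'$. A high power $g$ of this element
satisfies
\begin{equation}\label{eq-g}
\delta(g)\geq 2
\quad\text{and}\quad
v(g)<\min\{0,v(z_n)\}\quad (v\in \mathcal S').
\end{equation}
We set $w=z_n+g$ and $A=\Spec R[w]$.

Let $v$ be a prime divisor of some $Y_k$ that is not a prime divisor of
$A$. We claim that $v(w)<0$. For $v\in \mathcal S'$, this follows from
\eqref{eq-g}. If $v\in \mathcal S\setminus \mathcal S'$, then $v$ is
trivial on $L$, and the claim follows from Lemma \ref{lem-shift} (i)
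with $z=w$. If $v\notin \mathcal S$, then $v$ is a prime divisor of
$\Spec R[z_n]$. In this case $v(z_n)\geq 0$, while $v(g)<0$ by Lemma
\ref{lem-shift} (ii). Thus $v(w)<0$ again.
\end{step}

\begin{step}\label{step-x}
Let $\mathcal T$ be the finite set of prime divisors $v$ of
$Y_1,\ldots,Y_r$ with $v(w)<0$. We write $g=F/G$ with $F,G\in R$. Let
$e\geq 2$ be any integer that exceeds every exponent occurring in $F$
or $G$ and satisfies
\[
-e<v(z_i)\quad (v\in \mathcal T,\ 1\leq i\leq n-1).
\]
We define
\begin{equation}\label{eq-x}
x_i=z_i+w^{e^i}\quad (1\leq i\leq n-1),
\qquad
x_n=w.
\end{equation}
Then $\mathbb C[x_1,\ldots,x_n]=R[w]$, so the two descriptions of $A$
agree. For $v\in \mathcal T$ and $1\leq i\leq n-1$, we have
\[
v\bigl(w^{e^i}\bigr)=e^i\,v(w)\leq -e<v(z_i).
\]
Hence \eqref{eq-weights} holds for every $v\in \mathcal T$. In
particular, $x_{n-1}$ has strictly smaller value than the other
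homogeneous coordinates of $Q$. By Lemma \ref{lem-center} (ii), the
center of $v$ on $Q$ is the corresponding coordinate point. Together
with Step \ref{step-w}, this proves (i).
\end{step}

\begin{step}\label{step-affine}
Let $v$ be a prime divisor of $A$ that is not a prime divisor of $P$.
Since $z_n=w-g$, Lemma \ref{lem-shift} (ii) gives $v(g)<0$. The
functions $z_1,\ldots,z_{n-1},w$ are regular on $A$. So
$v(z_n)=v(g)<0$, and \eqref{eq-o} holds.
\end{step}

\begin{step}\label{step-infinity}
The only remaining prime divisor of $Q$ is the hyperplane at infinity.
Its valuation is $-\deg$, where $\deg$ denotes the total degree of a
rational function in $x_1,\ldots,x_n$. From $z_i=x_i-x_n^{e^i}$, we get
$\deg z_i=e^i$ for $1\leq i\leq n-1$.

A monomial $z_1^{m_1}\cdots z_{n-1}^{m_{n-1}}$ thus has degree
$\sum_i m_ie^i$. If all $m_i$ are less than $e$, this number determines
the monomial and lies in the interval
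$[m_{n-1}e^{n-1},(m_{n-1}+1)e^{n-1})$. It follows that
\[
\deg F\geq \delta(F)e^{n-1}
\quad\text{and}\quad
\deg G<(\delta(G)+1)e^{n-1}.
\]
By \eqref{eq-g}, we obtain
\[
\deg g>(\delta(g)-1)e^{n-1}\geq e^{n-1}.
\]
Since $z_n=x_n-g$, we have $\deg z_n=\deg g>e^{n-1}$. Therefore
\eqref{eq-o} holds for $v=-\deg$.
\end{step}

Steps \ref{step-affine} and \ref{step-infinity} cover all the prime
divisors in (ii).
\end{proof}

\section{Proof of Theorem \ref{thm-cremona}}\label{sec4}

We apply Proposition \ref{prop-key} twice, first at the source of the
given transformation and then at its target.

\begin{proof}[Proof of Theorem \ref{thm-cremona}]
Let $f\in \Bir(\mathbb P^n)$. We regard its source $P$ and its target
$P'$ as models of one field $K$, so that $f$ is the canonical map
$P\dashrightarrow P'$.

\setcounter{step}{0}
\begin{step}\label{step-Q}
We apply Proposition \ref{prop-key} to $P$, to any point $o\in P$, and
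to the two models $P$ and $P'$. We obtain a model $Q\simeq \mathbb P^n$
and a point $q\in Q$ such that
\begin{itemize}
\item[(a)] every prime divisor of $P$ or $P'$ is a prime divisor of $Q$
or has center $q$ on $Q$, and
\item[(b)] every prime divisor of $Q$ is a prime divisor of $P$ or has
center $o$ on $P$.
\end{itemize}
Thus $P\dashrightarrow Q$ and its inverse are point-contracting.
\end{step}

\begin{step}\label{step-Qprime}
Now we choose a point $o'\in P'$ at which $P'\dashrightarrow Q$ is
regular. We apply Proposition \ref{prop-key} to $P'$, to $o'$, and to
the two models $P'$ and $Q$. We obtain a model $Q'\simeq \mathbb P^n$
and a point $q'\in Q'$ such that
\begin{itemize}
\item[(c)] every prime divisor of $P'$ or $Q$ is a prime divisor of
$Q'$ or has center $q'$ on $Q'$, and
\item[(d)] every prime divisor of $Q'$ is a prime divisor of $P'$ or
has center $o'$ on $P'$.
\end{itemize}
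Thus $Q'\dashrightarrow P'$ and its inverse are point-contracting.
\end{step}

\begin{step}
By (c), the map $Q\dashrightarrow Q'$ is point-contracting. To treat its
inverse, let $v$ be a prime divisor of $Q'$. If $v$ is a prime divisor
of $P'$, then by (a) it is a prime divisor of $Q$ or has center $q$.
Otherwise $v$ has center $o'$ on $P'$ by (d). Then its center on $Q$ is
a point, by the choice of $o'$ and Lemma \ref{lem-center} (iii). So
$Q'\dashrightarrow Q$ is point-contracting as well.
\end{step}

Each of the three maps in the factorization
\[
f\colon P\dashrightarrow Q\dashrightarrow Q'\dashrightarrow P'
\]
is therefore a Kantor transformation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cremona}]
The map $(z_1,z_2,z_3,\ldots,z_n)\mapsto (z_1,z_1z_2,z_3,\ldots,z_n)$
contracts the hyperplane $z_1=0$ onto a linear subspace of dimension
$n-2\geq 1$. It is not a Kantor transformation, but it is a product of
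three of them. This gives the first assertion. The linear and
de Jonqui\`eres transformations generate a proper subgroup of
$\Bir(\mathbb P^n)$ by \cite[Theorem C]{blz}. By Theorem
\ref{thm-cremona}, this subgroup cannot contain all Kantor
transformations. It contains $G_n$, because the standard involution
preserves the family of lines through a coordinate point.
\end{proof}

The outer factors in the proof of Theorem \ref{thm-cremona} are given
by the explicit formula \eqref{eq-x}. Here is a special case.

\begin{ex}\label{ex-cone}
Let $n\geq 3$, and let $a\in \mathbb C[z_1,\ldots,z_{n-1}]$ be
irreducible of degree $d\geq 2$. For $e>d+2$, consider
\[
(z_1,\ldots,z_n)\longmapsto
\bigl(z_1+w^{e},\ z_2+w^{e^2},\ \ldots,\ z_{n-1}+w^{e^{n-1}},\ w\bigr),
\qquad
w=z_n+\frac{z_{n-1}^{d+2}}{a}.
\]
This is the map $P\dashrightarrow Q$ of Proposition \ref{prop-key} for
$r=1$ and $Y_1=P$. Indeed, $\mathcal S$ consists of the hyperplane at
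infinity, and $g=z_{n-1}^{d+2}/a$ satisfies \eqref{eq-g}. So it is a
Kantor transformation. It contracts the cone $a=0$ to a point, since
$w$ has a pole there. Hence every variety $V\times \mathbb P^1$ with
$\dim V=n-2$ is birational to an exceptional divisor of a Kantor
transformation.
\end{ex}

\section{Proof of Theorem \ref{thm-point}}\label{sec5}

Here we use that the integer $e$ in Proposition \ref{prop-key} may be
taken as large as we like.

\begin{proof}[Proof of Theorem \ref{thm-point}]
We embed $X$ in $\mathbb P^N$ and write $j=[F_0:\cdots:F_N]$, where the
$F_l$ are polynomials in $n$ variables. Let
$M\subset \mathbb Z_{\geq 0}^n$ be the finite set of exponent vectors
that occur in at least one $F_l$.

Since $Y$ is rational, $K=\mathbb C(Y)$ has a model
$P\simeq \mathbb P^n$. We apply Proposition \ref{prop-key} with $r=1$,
$Y_1=Y$, and any $o\in P$. We take $e$ larger than every entry of every
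element of $M$. Let
\[
h=(x_1,\ldots,x_n)\colon Y\dashrightarrow \mathbb A^n
\]
be the resulting birational map. Through $j\circ h$, the variety $X$
becomes a model of $K$ with generic point $[F_0(x):\cdots:F_N(x)]$.

For $m\in M$, we set
\[
\wt(m)=m_n+m_1e+m_2e^2+\cdots+m_{n-1}e^{n-1}.
\]
These integers are pairwise distinct by the choice of $e$. Let
$\mu\in M$ have the largest weight, and let $c_l$ be the coefficient of
$x^\mu$ in $F_l$. The $c_l$ are not all zero, so they define a point
$p=[c_0:\cdots:c_N]$ of $\mathbb P^N$.

Let $v$ be a prime divisor of $Y$ for which (i) fails. Then $v$ is not
a prime divisor of $\Spec \mathbb C[x_1,\ldots,x_n]$, so it satisfies
\eqref{eq-weights}. For $m\in M\setminus\{\mu\}$, we get
\[
v(x^m/x^\mu)=\bigl(\wt(m)-\wt(\mu)\bigr)\,v(x_n)>0.
\]
Hence $v(F_l(x)/x^\mu-c_l)>0$ for every $l$. By Lemma \ref{lem-center}
(i), the center of $v$ on $X$ is $p$. Such a $v$ exists, because $x_n$
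has a pole on $Y$. In particular $p\in X$, and we have proved that (i)
or (ii) always holds.

If $j$ is an open immersion, then a divisor as in (i) is not
$(j\circ h)$-exceptional. This gives the last assertion.
\end{proof}

\section{On blow-ups supported at points}\label{sec6}

The two lemmas of this section are standard. The first one extracts
divisors that are centered at points.

\begin{lem}\label{lem-extract}
Let $X$ be a smooth projective variety, let $Y$ be a normal projective
variety, and let $Y\dashrightarrow X$ be a point-contracting birational
map. Then there is an ideal sheaf $I\subset \mathcal O_X$ with finite
cosupport such that $\Bl_IX$ is smooth and has an open subset
isomorphic to a big open subset of $Y$.
\end{lem}

\begin{proof}
Let $v_1,\ldots,v_k$ be the exceptional prime divisors, and let
$\Sigma\subset X$ be the finite set of their centers. By Zariski's
lemma \cite[Lemma 2.45]{km}, if we repeatedly blow up the center of a
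divisorial valuation, then after finitely many steps the local ring at
the generic point of its center is its valuation ring. This property
persists under further blow-ups. We do this for $v_1,\ldots,v_k$ in
turn. All the centers lie over $\Sigma$, and so do the singularities of
the resulting variety. We resolve them by further blow-ups with centers
over $\Sigma$ (see \cite{hironaka}).

The composite $X'\to X$ is the blow-up of an ideal sheaf $I$ with
cosupport in $\Sigma$ by \cite[Lemme 5.1.4]{rg}. Every prime divisor of
$Y$ is a prime divisor of $X'$. So Lemma \ref{lem-big} applies.
\end{proof}

The second one says that such a blow-up imposes no condition on
deformations.

\begin{lem}\label{lem-spread}
Let $\pi\colon \mathcal X\to S$ be a smooth projective morphism with
connected fibers of dimension $n\geq 2$ onto a smooth curve, and let
$0\in S$. Let $I\subset \mathcal O_{X_0}$ be an ideal sheaf with finite
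cosupport such that $\Bl_IX_0$ is smooth. After replacing $(S,0)$ by a
connected \'etale neighborhood, there is a smooth projective morphism
$\mathcal X'\to S$ such that $X'_0\simeq \Bl_IX_0$ and that $X'_s$ is
irreducible and birational to $X_s$ for every $s\in S$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the cosupport of $I$. After an \'etale base change,
there are pairwise disjoint sections $\sigma_p\subset \mathcal X$ of
$\pi$ through the points $p\in \Sigma$.

Fix $p\in \Sigma$. Let $u=(u_1,\ldots,u_n)$ generate the ideal of
$\sigma_p$ on an open neighborhood $W$ of $p$ that meets none of the
other sections. The $u_i$ restrict to a regular system of parameters of
$X_0$ at $p$. After shrinking $W$ and $S$, we may therefore assume that
$\sigma_p\subset W$ and that
\[
(u,\pi)\colon W\longrightarrow \mathbb A^n\times S
\]
is \'etale. The stalk $I_p$ contains $\mathfrak m_p^k$ for some $k$, and
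$\mathcal O_{X_0,p}/\mathfrak m_p^k=\mathbb C[u]/(u)^k$. Hence $I_p$ is
generated by an ideal $J\subset \mathbb C[u]$ that contains $(u)^k$.
The ideal sheaf $J\mathcal O_W$ has cosupport $\sigma_p$, which is
closed in $\mathcal X$.

As $p$ runs over $\Sigma$, these ideal sheaves glue with the unit ideal
to an ideal sheaf $\mathcal I$ on $\mathcal X$. Let
$\mathcal X'=\Bl_{\mathcal I}\mathcal X$. It is projective over $S$ and
is isomorphic to $\mathcal X$ away from the sections.

Put $B=\Bl_J\mathbb A^n$. Blowing up commutes with flat base change, so
the part of $\mathcal X'$ over $W$ is $W\times_{\mathbb A^n}B$. It is
\'etale over $B\times S$. Its fiber over $s$ is
$W_s\times_{\mathbb A^n}B$, which is the blow-up of
$J\mathcal O_{W_s}$. Thus $X'_s$ is a blow-up of $X_s$ for every $s$,
and $X'_0\simeq \Bl_IX_0$.

The smooth variety $W_0\times_{\mathbb A^n}B$ is \'etale over $B$, and
its image contains the fiber of $B$ over the origin. Hence $B$ is
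smooth. It follows that $\mathcal X'\to S$ is smooth.
\end{proof}

\section{Proof of Theorem \ref{thm-deform}}\label{sec7}

We first find a compactification of $\mathbb A^4$ in the family of
Theorem \ref{thm-hpt}. Like the rational members considered in
\cite{hpt}, it is a quadric surface bundle with a section.

\begin{lem}\label{lem-chart}
There is a smooth hypersurface $H_0$ of bidegree $(2,2)$ in
$\mathbb P^2\times \mathbb P^3$ that has an open subset isomorphic to
$\mathbb A^4$.
\end{lem}

\begin{proof}
Let $[a_1:a_2:a_3]$ and $[b_0:b_1:b_2:b_3]$ be homogeneous coordinates,
and put
\[
\ell=a_1^2b_1+a_2^2b_2+a_3^2b_3.
\]
Let $G$ be a general form of bidegree $(2,2)$ that does not involve
$b_0$, and let $H_0$ be defined by $b_0\ell+G=0$.

The linear system spanned by $b_0\ell$ and all such $G$ has base locus
$\mathbb P^2\times\{[1:0:0:0]\}$. By Bertini's theorem, $H_0$ is smooth
outside this locus. Along it, the partial derivatives of $b_0\ell+G$
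with respect to $b_1,b_2,b_3$ are $b_0a_1^2,b_0a_2^2,b_0a_3^2$. They do
not vanish simultaneously, so $H_0$ is smooth. It is connected because
it is ample.

Over the chart $a_1=1$, the forms $b_0,\ell,b_2,b_3$ are homogeneous
coordinates on the second factor. So the open set $a_1\ell\neq 0$ of
$\mathbb P^2\times \mathbb P^3$ is $\mathbb A^5$, with coordinates
$a_2,a_3,b_0,b_2,b_3$ after normalizing $a_1=\ell=1$. There
$b_1=1-a_2^2b_2-a_3^2b_3$, and $H_0$ is the graph $b_0=-G$ of a
polynomial in $a_2,a_3,b_2,b_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-deform}]
We construct a family that satisfies (ii), and then blow it up to
obtain (i).

\setcounter{step}{0}
\begin{step}
By Theorem \ref{thm-hpt}, the stably rational hypersurfaces of bidegree
$(2,2)$ are contained in a countable union of proper closed subsets of
the linear system $|\mathcal O(2,2)|$. We join the hypersurface $H_0$
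of Lemma \ref{lem-chart} by a line to a member outside this union. The
line meets each of the closed subsets in a finite set. Let $S$ be the
open subset of the line that parametrizes smooth hypersurfaces $H_s$.

We obtain a smooth projective family $\mathcal X\to S$ with fibers
$X_s=H_s\times \mathbb P^{n-4}$. The fiber $X_0$ contains $\mathbb A^n$
as an open subset. All but countably many fibers are not stably
rational.
\end{step}

\begin{step}
By Theorem \ref{thm-point}, there is a point-contracting birational map
$Y\dashrightarrow X_0$. Lemma \ref{lem-extract} gives an ideal sheaf $I$
on $X_0$ with finite cosupport such that $\Bl_IX_0$ is smooth and
contains a big open subset of $Y$. By Lemma \ref{lem-spread}, after an
\'etale base change, $\Bl_IX_0$ is the fiber over $0$ of a smooth
projective family $\mathcal X'\to S$ with $X'_s$ birational to $X_s$
for every $s$.
\end{step}

An \'etale morphism of curves has finite fibers, so $\mathcal X'\to S$
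satisfies both (i) and (ii). The last assertion is the case
$Y=\mathbb P^n$.
\end{proof}

\begin{rem}\label{rem-quasiline}
The argument of \cite{in} goes through {\em quasi-lines}, that is,
smooth rational curves $C\subset X$ with normal bundle
$\mathcal O(1)^{\oplus(n-1)}$. Let $e(X,C)$ be the number of quasi-lines
in the family of $C$ through two general points. One step of that
argument is the stability of the condition $e(X,C)=1$ under small
deformations (see also \cite[Theorem 2.7 (ii)]{ionescu}). This step
already fails. For $Y=\mathbb P^n$, a general line gives a quasi-line
$C\subset X'_0$ with $e(X'_0,C)=1$. On the other hand, a projective
manifold that carries a quasi-line with $e=1$ is rational by
\cite[Proposition 3.1]{in}. So a very general $X'_s$ carries no such
quasi-line.
\end{rem}

\section{Towards Question \ref{ques}}\label{sec8}

We end by showing that Question \ref{ques} has several equivalent
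forms.

\begin{prop}\label{prop-equiv}
For a smooth projective rational variety $X$ of dimension $n\geq 2$,
the following conditions are equivalent.
\begin{itemize}
\item[(a)] There is a point-contracting birational map
$\mathbb A^n\dashrightarrow X$.
\item[(b)] For every normal projective rational variety $Y$ of
dimension $n$, there is a point-contracting birational map
$Y\dashrightarrow X$.
\item[(c)] There is a point-contracting birational map
$\mathbb P^n\dashrightarrow X$.
\item[(d)] There is an ideal sheaf $I$ on $X$ with finite cosupport
such that $\Bl_IX$ is smooth and strongly rational.
\end{itemize}
\end{prop}

\begin{proof}
If $j$ is as in (a), then the map $j\circ h$ of Theorem \ref{thm-point}
is point-contracting. So (a) implies (b). Condition (c) is a special
case of (b), and it implies (d) by Lemma \ref{lem-extract}. Under (d),
there is a birational map $\mathbb P^n\dashrightarrow \Bl_IX$ with no
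exceptional divisors. Its composite with $\Bl_IX\to X$ is
point-contracting, and restriction to $\mathbb A^n$ gives (a).
\end{proof}

These conditions hold for every compactification of an algebraic
torus, whether or not it is equivariant.

\begin{prop}\label{prop-torus}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ with an
open subset isomorphic to $\mathbb G_m^n$. Then Question \ref{ques} has
a positive answer for $X$.
\end{prop}

\begin{proof}
Write the inclusion $\mathbb G_m^n\to X\subset \mathbb P^N$ as
$[F_0:\cdots:F_N]$ with Laurent polynomials $F_l$. Let $M$ be the finite
set of characters that occur in them. Choose a primitive cocharacter
$\lambda_1$ that takes distinct values on the elements of $M$, and
complete it to a basis $\lambda_1,\ldots,\lambda_n$ of the cocharacter
lattice. After adding a large multiple of $\lambda_1$ to
$\lambda_2,\ldots,\lambda_n$, every $\lambda_i$ takes distinct values
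on $M$.

The dual basis of characters gives an open immersion
$\mathbb G_m^n\subset \mathbb A^n$. The order of a character along the
$i$-th coordinate hyperplane is its pairing with $\lambda_i$. So exactly
one element of $M$ has the smallest order there. By Lemma
\ref{lem-center} (i), this hyperplane is contracted to a point of $X$.
Every other prime divisor of $\mathbb A^n$ meets $\mathbb G_m^n$ and is
not exceptional. Thus condition (a) of Proposition \ref{prop-equiv}
holds.
\end{proof}

Finally, we explain what a positive answer would mean for threefolds.

\begin{rem}\label{rem-three}
Assume that Question \ref{ques} has a positive answer in dimension
three. By Proposition \ref{prop-equiv} and Lemma \ref{lem-spread}, every
smooth projective family of threefolds over a curve with a rational
fiber is then, after an \'etale base change, fiberwise birational to
one with a strongly rational fiber. Whether small deformations of
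rational threefolds are rational could therefore be tested on strongly
rational threefolds alone.
\end{rem}

\end{document}
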